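\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A Short Proof of the Asymptotic Spectrality Criterion for the
Non-self-adjoint Mathieu-Hill Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Veliev's criterion for the Hill operator
with potential $ae^{-i2\pi x}+be^{i2\pi x}$, $ab\neq0$: it has no spectral
singularity at infinity, and is asymptotically spectral, exactly when
$|a|=|b|$ and $ab/|ab|$ is a root of unity of odd order. The proof rests on
one telescoping identity for the Fourier coefficients of an eigenfunction. It
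uses no perturbation series and no formula for the splitting of the
eigenvalues.

Key Words: Mathieu-Hill operator, Spectral singularities, Spectral operator.

AMS Mathematics Subject Classification: 34L05, 34L20.
\end{abstract}

\section{Introduction}

Fix nonzero complex numbers $a$ and $b$ and consider the expression
\begin{equation}
-\Psi''+(ae^{-i2\pi x}+be^{i2\pi x})\Psi. \label{expr}
\end{equation}
It defines an operator $H$ in $L_2(-\infty,\infty)$. Together with the
conditions $\Psi(1)=e^{it}\Psi(0)$, $\Psi'(1)=e^{it}\Psi'(0)$, it also defines
operators $H_t$ in $L_2[0,1]$, and $H$ is their direct integral over
$t\in(-\pi,\pi]$. If $F$ denotes the Hill discriminant of (\ref{expr}), then
$\lambda$ is an eigenvalue of $H_t$ precisely when $F(\lambda)=2\cos t$.

McGarvey \cite{McG} reduced the spectrality of a periodic differential
operator to a uniform bound for the spectral projections of its fibres.
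Gesztesy and Tkachenko \cite{GT} characterized the Hill operators that are
spectral of scalar type. Djakov and Mityagin \cite{DM} studied the root
functions of $H_0$ and $H_\pi$. Veliev \cite[Theorem 6 and Proposition 3]{V}
determined all $a$ and $b$ for which the projections of $H_t$ stay bounded at
high energy, uniformly in $t$.

The only proof of this criterion known to us is that of \cite{V}, which is
taken up again in \cite{V19}. It reduces the problem to a $2\times2$ system
whose entries are infinite series, estimates these series and their
derivatives with the help of \cite{V13} and \cite{DM}, and follows the two
eigenvalue branches of the system as $t$ varies. For $t=0,\pi$, Anahtarci
\cite{A} has recently summed the off-diagonal series by means of a tridiagonal
determinant.

In this paper we avoid that reduction and work with a single eigenvector. At
high energy it has only two significant Fourier coefficients, $u$ and $v$, and
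for $|a|=|b|$ its projection is large exactly when $u^2+v^2$ is small. The
discrete Wronskian of the eigenvector and its mirror image gives a relation
between $uv$ and $u^2-v^2$, and both directions of the criterion are read off
from this relation.

The tools are classical. Wronskians of the Fourier coefficients of Mathieu
functions go back to Ince \cite{I}. Evaluating a Wronskian in the middle of a
barrier is the usual way to compute a tunnelling splitting \cite[\S50]{LL}.
The factorially small number $\beta_n$ below is the one in the gap asymptotics
of Harrell, Avron and Simon \cite{AS} (see also Hochstadt \cite{Ho}), and it
governs the proof in \cite{V} too. The fact that the eigenvalues depend only
on $ab$ is in \cite{Viso}, and the Bessel-type estimate in Lemma \ref{suff} is
a standard one, used for the same purpose in \cite{V14}. Our contribution is
the direct derivation of Theorem \ref{key} and its use in place of the
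eigenvalue asymptotics.

Section 2 fixes the notation and writes $H_t$ as a Jacobi matrix. Section 3
proves the relation between $u$ and $v$. Section 4 deduces the criterion.

\section{Preliminary Facts}

We use the following standard facts of Floquet theory (see \cite{GT}). The
function $F$ is entire and nonconstant, and an eigenvalue $\lambda$ of $H_t$
with $F'(\lambda)\neq0$ is simple, that is, of algebraic multiplicity one.
Call $t$ \emph{generic} if $t\notin\pi\mathbb Z$ and $F'(\lambda)\neq0$ for
every eigenvalue $\lambda$ of $H_t$. Since $F'$ has countably many zeros, all
but countably many $t$ are generic.

Let $E(t,\lambda)$ be the Riesz projection of $H_t$ at an eigenvalue
$\lambda$. If $\lambda$ is simple and $\Psi$, $\Psi^*$ are eigenfunctions of
$H_t$, $H_t^*$ for $\lambda$, $\overline\lambda$, then
\begin{equation}
E(t,\lambda)f=\frac{(f,\Psi^*)}{(\Psi,\Psi^*)}\,\Psi,\qquad
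\|E(t,\lambda)\|=\frac{\|\Psi\|\,\|\Psi^*\|}{|(\Psi,\Psi^*)|}. \label{rank1}
\end{equation}

For each $t$ we can write $\mathbb Z+t/2\pi=K+s$, where $K$ is $\mathbb Z$ or
$\mathbb Z+\frac12$ and $|s|\le\frac14$. Conversely, each such pair $(K,s)$
determines $t$ modulo $2\pi$. \emph{From now on the indices $j,k,n$ belong to
$K$.} Note that $K=-K$. Choose $c$ and $r$ with $a=4\pi^2c/r$ and
$b=4\pi^2cr$. In the orthonormal basis $\{e^{i2\pi(k+s)x}\}$ the operator
$H_t/4\pi^2$ acts by
\begin{equation}
\psi\mapsto\big(d_k\psi_k+c(r\psi_{k-1}+r^{-1}\psi_{k+1})\big)_{k\in K},
\qquad d_k=(k+s)^2. \label{fourier}
\end{equation}
The substitution $\psi_k=r^ky_k$, with a fixed branch of $\log r$, turns
(\ref{fourier}) into the operator $J=D+V$ in $\ell_2(K)$, where
$(Dy)_k=d_ky_k$ and $(Vy)_k=c(y_{k-1}+y_{k+1})$. The equation $Jy=\mu y$ reads
\begin{equation}
(\mu-d_k)y_k=c(y_{k-1}+y_{k+1}). \label{rec}
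\end{equation}
The operator $J$ has compact resolvent and is symmetric for the bilinear form
$[f,g]=\sum f_kg_k$. If $|a|=|b|$, then $|r|=1$, the substitution is unitary,
and we identify $H_t$ with $4\pi^2J$. In that case, for a simple eigenvalue
$\lambda=4\pi^2\mu$ with unit eigenvector $y$, formula (\ref{rank1}) becomes
\begin{equation}
E(t,\lambda)f=\frac{[f,y]}{[y,y]}\,y,\qquad
\|E(t,\lambda)\|=\frac1{|[y,y]|}. \label{proj}
\end{equation}

All symbols $O(\cdot)$ and $o(\cdot)$ in Section 3 refer to $n\to\infty$ and
are uniform in everything except $c$.

\section{On the Eigenvectors of $J$}

For $n>8|c|$ let $\Omega_n$ be the union of the two closed disks of radius
$2|c|$ with centers $d_n$ and $d_{-n}$.

\begin{lemma}\label{loc}
Each $\Omega_n$ contains exactly two eigenvalues of $J$, counted with
algebraic multiplicity. The remaining eigenvalues lie in a bounded set
independent of $t$. If $y$ is a unit eigenvector with eigenvalue
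$\mu\in\Omega_n$, then
\begin{equation}
\sum_{|k|\neq n}(|k|+n)^2|y_k|^2\le64|c|^2. \label{tail}
\end{equation}
\end{lemma}

\begin{proof}
Let $|k|\neq n$. Then $k\pm n$ are nonzero integers and $|2s|\le\frac12$, so
\[
|d_k-d_{\pm n}|=|k\mp n|\,|k\pm n+2s|\ge\tfrac12|k^2-n^2|\ge\tfrac12(|k|+n).
\]
Since $D$ is self-adjoint and $\|V\|\le2|c|$, the spectrum of
$D+\varepsilon V$, $0\le\varepsilon\le1$, lies in the union of the disks
$|\mu-d_k|\le2|c|$. The set $\Omega_n$ is separated from the other disks. The
corresponding Riesz projection is therefore continuous in $\varepsilon$ and
keeps the rank $2$ that it has for $\varepsilon=0$. The disks with
$|k|\le8|c|$ lie in a fixed bounded set. Finally,
\begin{equation}
\sum_k|\mu-d_k|^2|y_k|^2=\|Vy\|^2\le4|c|^2, \label{energy}
\end{equation}
and $|\mu-d_k|\ge\frac14(|k|+n)$ for $|k|\neq n$. This gives (\ref{tail}).
\end{proof}

\medskip
For such an eigenvector put $u=y_n$ and $v=y_{-n}$. By (\ref{tail}),
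\begin{equation}
|u|^2+|v|^2=1+o(1),\qquad [y,y]=u^2+v^2+o(1),\qquad
\sum_{k>0}ky_ky_{-k}=n(uv+o(1)). \label{uv}
\end{equation}
Recalling that $2n$ is an integer, define
\begin{equation}
\beta_n=\frac{c^{2n}}{\prod_{|j|<n}(n^2-j^2)}=\frac{c^{2n}}{((2n-1)!)^2},
\qquad \zeta=\frac{2ns}{\beta_n}. \label{zeta}
\end{equation}

\begin{theorem}\label{key}
If $n|s|\le2|c|$, then every unit eigenvector of $J$ with eigenvalue
$\mu\in\Omega_n$ satisfies
\begin{equation}
2\zeta\,(uv+o(1))=u^2-v^2+o(1). \label{main}
\end{equation}
\end{theorem}

\begin{proof}
Let $h\in\{\frac12,1\}$ be the least positive element of $K$.

\emph{Step 1: an exact identity.} Put $w_k=y_ky_{1-k}-y_{k-1}y_{-k}$. Multiply
(\ref{rec}) at $k$ by $y_{-k}$, multiply (\ref{rec}) at $-k$ by $y_k$, and
subtract. Since $d_k-d_{-k}=4ks$, we get $4ks\,y_ky_{-k}=c(w_k-w_{k+1})$. As
$w_k\to0$, summation over $k\ge h$ gives
\begin{equation}
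4s\sum_{k>0}ky_ky_{-k}=cw_h=\kappa\,(y_h^2-y_{-h}^2), \label{green}
\end{equation}
where $\kappa=c$ if $h=\frac12$, and $\kappa=c^2/(\mu-s^2)$ if $h=1$. In the
second case we used $w_1=y_0(y_1-y_{-1})$ and (\ref{rec}) at $k=0$.

\emph{Step 2: from $y_{\pm h}$ to $y_{\pm n}$.} The bound on $s$ gives
$\mu=n^2+O(1)$ and $d_k=k^2+O(1)$ for $|k|\le n$. Thus (\ref{rec}) reads
\begin{equation}
(n^2-k^2+O(1))\,y_k=c(y_{k-1}+y_{k+1}),\qquad |k|<n. \label{inner}
\end{equation}
Here $n^2-k^2\ge n$, so $|y_k|\le\frac12\max(|y_{k-1}|,|y_{k+1}|)$ for large
$n$. Hence, for $0<k<n$, the maximum $M_k$ of $|y_j|$ over $|j|\le k$ is
attained at $j=k$ or $j=-k$. Since $|k-1|\le k$, (\ref{inner}) yields
\begin{equation}
cy_{\pm(k+1)}=(n^2-k^2)\,y_{\pm k}+O(M_k),\qquad 0<k<n. \label{step}
\end{equation}
For $0<k\le n$ set
\[
G_k=\prod_{k\le j<n}\frac{n^2-j^2}{c},\qquad z_{\pm k}=G_ky_{\pm k},
\]
so that $z_n=u$ and $z_{-n}=v$. Let $Z$ be the largest of the numbers
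$|z_{\pm k}|$; then $|G_k|M_k\le Z$. Multiplying (\ref{step}) by
$G_{k+1}/c=G_k/(n^2-k^2)$, we find
\[
z_{\pm(k+1)}-z_{\pm k}=O\Big(\frac{Z}{n^2-k^2}\Big).
\]
Because $\sum_{0<k<n}(n^2-k^2)^{-1}\le n^{-1}\sum_{0<k<n}(n-k)^{-1}=o(1)$,
it follows that $z_{\pm k}=z_{\pm n}+o(1)Z$ for all $0<k\le n$. In particular
$Z\le1+o(1)Z$, so $Z$ is bounded and
\[
G_hy_h=u+o(1),\qquad G_hy_{-h}=v+o(1).
\]

\emph{Step 3: conclusion.} By (\ref{zeta}), $\kappa G_h^{-2}=\beta_n$ if
$h=\frac12$, and $\kappa G_h^{-2}=\beta_nn^2/(\mu-s^2)=\beta_n(1+o(1))$ if
$h=1$. So the right side of (\ref{green}) is $\beta_n(u^2-v^2+o(1))$. By
(\ref{uv}), the left side is $4ns(uv+o(1))$. Dividing by $\beta_n$ gives
(\ref{main}).
\end{proof}

\section{Asymptotic Spectrality of $H$}

We recall the notions used in \cite{V}. An arc
$\gamma=\{\lambda(t):t_1\le t\le t_2\}$ is a \emph{regular spectral arc} if
$\lambda(t)$ is analytic near $[t_1,t_2]$, satisfies $F(\lambda(t))=2\cos t$
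and $F'(\lambda(t))\neq0$ on $[t_1,t_2]$, and has nonzero derivative on
$(t_1,t_2)$. The spectral projection $P(\gamma)$ of $H$ is the direct integral
of the projections $E(t,\lambda)$ with $\lambda\in\gamma$. Accordingly, as for
every Hill operator (see \cite{V83} or \cite[Proposition 1]{V14}),
\begin{equation}
\|P(\gamma)\|=\sup\{\|E(t,\lambda)\|:\ \lambda\in\gamma,\
F(\lambda)=2\cos t\}. \label{arc}
\end{equation}
For a bounded set $\sigma\subset\mathbb C$, let $e(t,\sigma)$ be the sum of
the projections $E(t,\lambda)$ over the eigenvalues $\lambda\in\sigma$ of
$H_t$.

\begin{definition}
$H$ has a spectral singularity at infinity if $\|P(\gamma)\|\to\infty$ along
some sequence of regular spectral arcs whose distances from the origin tend to
infinity.
\end{definition}

\begin{definition}
$H$ is asymptotically spectral if, for some $C>0$, the numbers
$\operatorname*{ess\,sup}_t\|e(t,\sigma)\|$ are bounded as $\sigma$ ranges
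over the finite unions of half closed rectangles contained in
$\{|\lambda|>C\}$.
\end{definition}

\begin{proposition}\label{blow}
Suppose that $|\lambda|\to\infty$ and $\|E(t,\lambda)\|\to\infty$ along a
sequence of pairs $(t,\lambda)$, where $t$ is generic and $\lambda$ is an
eigenvalue of $H_t$. Then $H$ has a spectral singularity at infinity and is
not asymptotically spectral.
\end{proposition}

\begin{proof}
Take one of these pairs. Since $F'(\lambda)\neq0$ and $\sin t\neq0$, the
implicit function theorem gives a regular spectral arc $\gamma$ through
$\lambda$ of diameter less than $1$. By (\ref{arc}),
$\|P(\gamma)\|\ge\|E(t,\lambda)\|$. Next, let $\sigma$ be a small rectangle
centered at $\lambda$ whose closure contains no other eigenvalue of $H_t$. The
function $\tau\mapsto\|e(\tau,\sigma)\|$ is continuous at $t$, so its
essential supremum is also at least $\|E(t,\lambda)\|$.
\end{proof}

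\begin{proposition}\label{unequal}
If $|a|\neq|b|$, then $H$ has a spectral singularity at infinity and is not
asymptotically spectral.
\end{proposition}

\begin{proof}
Let $n\to\infty$ and choose $s$ so that $t$ is generic and $\zeta\to0$. Then
$ns\to0$. Let $y$ be a unit eigenvector of $J$ with eigenvalue
$\mu\in\Omega_n$. By (\ref{main}), $u^2-v^2\to0$, so $|uv|\to\frac12$ by
(\ref{uv}).

For fixed $y$, (\ref{rec}) gives
$\sup_{|k|\ge m}|y_k|\le O(m^{-2})\sup_{|k|\ge m-1}|y_k|$ as $m\to\infty$, so
$y_k$ decays faster than any exponential. Hence $\psi=(r^ky_k)$ is an
eigenvector of (\ref{fourier}), and $\phi=(r^{-k}y_k)$ is an eigenvector of
its transpose. Apply (\ref{rank1}) to $\psi$ and $\overline\phi$. Since
$|[\psi,\phi]|=|[y,y]|\le1$ and $|r|\neq1$,
\[
\|E(t,4\pi^2\mu)\|\ge\|\psi\|\,\|\phi\|\ge
\max(|r|^{2n},|r|^{-2n})\,|uv|\to\infty,
\]
and Proposition \ref{blow} applies.
\end{proof}

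\medskip
Put $\alpha=\pi^{-1}\arg(ab)$, taken in $[0,2)$, and
$\mathbb N=\{1,2,\dots\}$. (For another branch of the argument, $p$ below
should range over $\mathbb Z$.)

\begin{theorem}\label{result}
(Main Result) $(a)$ The following statements are equivalent:

$(i)$ $H$ has no spectral singularity at infinity;

$(ii)$ $H$ is asymptotically spectral;

$(iii)$ $|a|=|b|$ and
\begin{equation}
\inf_{q,p\in\mathbb N}|q\alpha-(2p-1)|\neq0. \label{cond}
\end{equation}

$(b)$ Let $|a|=|b|$. If $\alpha=m/q$ in lowest terms, then $(i)$ and $(ii)$
hold exactly when $m$ is even. If $\alpha$ is irrational, then $(i)$ and
$(ii)$ fail, and there is a sequence of irreducible fractions $(2p-1)/q$, with
$p,q\in\mathbb N$ and $q\to\infty$, along which
$|\alpha-(2p-1)/q|=o(1/q)$.
\end{theorem}

We first deduce $(b)$ from $(a)$. Let $\alpha=m/q$. If $m$ is odd, then
$q\alpha$ is odd and (\ref{cond}) fails. If $m$ is even, then $q$ is odd, so
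$lm-(2p-1)q$ is odd and $|l\alpha-(2p-1)|\ge1/q$ for all $l,p\in\mathbb N$. If
$\alpha$ is irrational, its positive multiples are dense modulo $2$, so
$q\alpha-(2p-1)\to0$ along some sequence. Cancelling the common factor of $q$
and $2p-1$ keeps the numerator odd and does not increase $|q\alpha-(2p-1)|$.
The reduced denominators tend to infinity because $\alpha$ is irrational.

For $(a)$, put $\omega=e^{i\pi\alpha}=c^2/|c|^2$. Condition (\ref{cond}) fails
if and only if
\begin{equation}
\omega^{2n}\to-1\quad\text{along some sequence }n\to\infty,\quad
n\in\tfrac12\mathbb N. \label{bad}
\end{equation}
Indeed, (\ref{bad}) clearly contradicts (\ref{cond}). Conversely, let the
infimum be $0$. If it is attained at $q$, take for $2n$ the odd multiples of
$q$. If it is not attained, then $q\to\infty$ along a minimizing sequence, and
we take $2n=q$. Note also that, since $s$ is real, (\ref{zeta}) gives
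\begin{equation}
\zeta^2=|\zeta|^2\,\omega^{-2n}. \label{phase}
\end{equation}
In view of Proposition \ref{unequal}, part $(a)$ follows from the next two
lemmas.

\begin{lemma}\label{suff}
If $|a|=|b|$ and (\ref{cond}) holds, then $(i)$ and $(ii)$ hold.
\end{lemma}

\begin{proof}
We claim that there are $\delta>0$ and $N>8|c|$, independent of $t$, such that
\begin{equation}
|[y,y]|\ge\delta \label{lower}
\end{equation}
for every unit eigenvector $y$ with eigenvalue $\mu\in\Omega_n$, $n>N$. If
not, $[y,y]\to0$ along a sequence with $n\to\infty$. By (\ref{uv}),
$u^2+v^2\to0$ and $|u|^2,|v|^2\to\frac12$. Then (\ref{energy}) gives
$|\mu-d_{\pm n}|\le4|c|$ for large $n$, whence $4n|s|=|d_n-d_{-n}|\le8|c|$. So
Theorem \ref{key} applies and, as $|uv|\to\frac12$,
\[
1+\zeta^2=1+\Big(\frac{u^2-v^2}{2uv}\Big)^2+o(1)
=\Big(\frac{u^2+v^2}{2uv}\Big)^2+o(1)\to0.
\]
By (\ref{phase}) this implies (\ref{bad}), a contradiction.

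The eigenvalues in $\Omega_n$, $n>N$, are simple. Indeed, an eigenspace of
dimension two would contain a nonzero $y$ with $[y,y]=0$, and an eigenvector
of the form $y=(J-\mu)g$ would satisfy $[y,y]=[g,(J-\mu)y]=0$. Both are
excluded by (\ref{lower}). By Lemma \ref{loc} and (\ref{proj}), there is
therefore a constant $C$ such that every eigenvalue of $H_t$ with
$|\lambda|>C$ lies in one of the sets $4\pi^2\Omega_n$, $n>N$, and has
$\|E(t,\lambda)\|\le1/\delta$. With (\ref{arc}), this proves $(i)$.

Choose one unit eigenvector $y$ for each of these eigenvalues. By
(\ref{tail}), for $f\in\ell_2(K)$,
\[
|[f,y]|^2\le2(|f_n|^2+|f_{-n}|^2)+128|c|^2n^{-2}\|f\|^2.
\]
At most two vectors $y$ belong to each $n$, so
$\sum_y|[f,y]|^2\le B\|f\|^2$ with $B$ independent of $t$. For any bounded
$\sigma\subset\{|\lambda|>C\}$, (\ref{proj}) and the Schwarz inequality now
give
\[
|[e(t,\sigma)f,g]|\le\delta^{-1}\sum_y|[f,y]|\,|[g,y]|
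\le\delta^{-1}B\,\|f\|\,\|g\|.
\]
Thus $\|e(t,\sigma)\|\le B/\delta$ for all $t$, which proves $(ii)$.
\end{proof}

\begin{lemma}\label{nec}
If $|a|=|b|$ and (\ref{cond}) fails, then $(i)$ and $(ii)$ both fail.
\end{lemma}

\begin{proof}
Let $n$ run through the sequence in (\ref{bad}), with $K=n+\mathbb Z$. Choose
$s$ so that $t$ is generic and $|\zeta|\to1$. Then $ns\to0$, because
$\beta_n\to0$, and $\zeta^2\to-1$ by (\ref{phase}). By Lemma \ref{loc} there
is a unit eigenvector $y$ with eigenvalue $\mu\in\Omega_n$, and Theorem
\ref{key} gives
\[
(u^2+v^2)^2=(u^2-v^2)^2+4u^2v^2=4u^2v^2(1+\zeta^2)+o(1)\to0.
\]
Hence $[y,y]\to0$ by (\ref{uv}). Since $t$ is generic, $\mu$ is simple, and
$\|E(t,4\pi^2\mu)\|\to\infty$ by (\ref{proj}). Proposition \ref{blow}
completes the proof.
\end{proof}

\begin{remark}
In \cite{V} the irrational case is stated as an equivalence between the
failure of $(i)$ and $(ii)$ and the existence of the fractions in Theorem
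\ref{result}$(b)$. As shown above, both sides of that equivalence are always
true. Condition (\ref{cond}) therefore says that $ab/|ab|$ is a root of unity
of odd order.
\end{remark}

\end{document}
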